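\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\allowdisplaybreaks
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{corollary}{\textbf{Corollary}}
\theoremstyle{definition}
\newtheorem{example}{\textbf{Example}}
\newtheorem{remark}{\textbf{Remark}}
\newcommand{\Cr}{\mathscr{C}}
\newcommand{\Dr}{\mathscr{D}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Yt}{\tilde{Y}}
\newcommand{\hv}{\mathbf{h}}
\newcommand{\Xv}{\mathbf{X}}
\newcommand{\Yv}{\mathbf{Y}}
\newcommand{\Av}{\mathbf{A}}
\newcommand{\Bv}{\mathbf{B}}
\newcommand{\Wv}{\mathbf{W}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\E}{\mathsf{E}}

\begin{document}
\title{Degrees of Freedom of Multiple-Antenna Broadcast Channels with Any Number of Channel State Components Known at the Receivers}
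\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the degrees of freedom region of the broadcast channel with a multiple-antenna sender, two single-antenna receivers, and finite-state fading that the sender does not observe. The result holds for any number of antennas, any number of states, any two state distributions, and almost every choice of channel vectors. The region is an explicit polytope. It is achieved by Marton coding with aligned signals, and it can be strictly smaller than the region given by the \emph{UV} outer bound. In particular, the sum degrees of freedom exceed one by between one third of and all of the total variation distance between the two state distributions. We then show that Marton coding is not optimal for all channel vectors. On a four-antenna channel with coefficients in $\{0,\pm1\}$, a two-letter code attains strictly more degrees of freedom, so the gap between Marton's inner bound and the capacity region grows without bound with the power.
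\end{abstract}

\section{Introduction}
Consider the Gaussian broadcast channel with $m\ge2$ transmit antennas and $k$ channel state components
\begin{align}\label{model}
\Yt_i=\hv_i^T\Xv+Z_i,\qquad i\in[1:k],
\end{align}
where $\hv_1,\dots,\hv_k\in\mathbb{C}^m$ are fixed, the input $\Xv$ has average power at most $P$, and the $Z_i\sim\CN(0,1)$ are independent. Receiver $j\in\{1,2\}$ observes its state $S_j\in[1:k]$ and the output $Y_j=\Yt_{S_j}$. The states are IID over time, with $S_1\sim p$ and $S_2\sim q$. The sender knows the channel vectors and the two pmfs, but not the states. It has a common message $M_0$ and private messages $M_1,M_2$. Let $\Cr(P)$ be the capacity region, defined as in~\cite{EGK}. The \emph{degrees of freedom} (DoF) region is the limit of $\Cr(P)/\log P$ in Hausdorff distance as $P\to\infty$, when this limit exists.

With one transmit antenna, Tse and Yates~\cite{TY} approximated the capacity region to within a constant for arbitrary fading. With several antennas, even the DoF region has been known only in special cases. Under isotropic fading it is achieved by time division~\cite{HJSV}. The same is true when the fading has a bounded density, as conjectured in~\cite{LSW} and proved by Davoodi and Jafar~\cite{DJ}. Finite-state fading behaves differently. Kim and El Gamal~\cite{KEG} found the capacity region for two deterministic state components by matching Marton's inner bound~\cite{Marton} with the \emph{UV} outer bound~\cite{NEG}. They deduced that~\eqref{model} has $1+|p_1-q_1|$ sum DoF when $m=k=2$. They also found a gap between the two bounds for a channel with four binary symmetric components, which indicates that more components call for other methods.

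The closest results for many states concern the \emph{compound} channel of Weingarten, Shamai and Kramer~\cite{WSK}, in which each state is fixed for the whole transmission. Gou, Jafar and Wang~\cite{GJW} and Maddah-Ali~\cite{MA} showed that interference alignment attains the optimal $2m/(m+1)$ sum DoF when each of the two receivers has at least $m$ generic states of its own. That problem involves no probabilities. In the ergodic problem the receivers may share states, and the answer depends on how often each receiver sees each state. To our knowledge, the DoF region of~\eqref{model} for general $p$ and $q$ was open once $k>m$.

Recent work on general broadcast channels does not settle this question. The \emph{UV} bound is known to be loose for some channels~\cite{GGNY}, and Gohari and Nair~\cite{GN} improved it using auxiliary receivers. Huang, Liu and Liu~\cite{HLL} showed that Marton's bound is also loose, through a computer-assisted example built on a two-letter gain of order $10^{-6}$ nats. Salek and Smith~\cite{SS} characterized the general capacity region using auxiliary alphabets of unbounded size.

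In Section~\ref{sec:generic} we determine the DoF region of~\eqref{model} for all $m$, $k$, $p$ and $q$, and almost all channel vectors. The coding scheme combines rate splitting, zero forcing and the alignment of~\cite{GJW,MA}. The main new step is the converse. Like~\cite{GN} it uses auxiliary receivers, in our case one degraded version of each actual receiver. We single-letterize the resulting bound with the help of a further receiver that sometimes observes several components at once. In Section~\ref{sec:dependent} we show that this step can fail when the channel vectors are linearly dependent, and that the failure can be turned into a better code. This gives a Gaussian channel on which Marton's bound loses degrees of freedom, with a proof that can be checked by hand.

Logarithms are to base 2 and $L=\log P$. For vectors in $\mathbb{R}^k$, inequalities, minima and the parts $c^+=\max\{c,0\}$ and $c^-=(-c)^+$ are taken entrywise. We write $\|c\|=\sum_i|c_i|$ and $\one$ for the all-ones vector.

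\section{Generic channel state components}\label{sec:generic}
Let
\[
\Vc=\Big\{v\in[0,1]^k\colon v_i\le\sum_{j\in T}v_j\text{ for all }i\text{ and all }T\subseteq[1:k]\text{ with }|T|=m\Big\}.
\]
Let $\Dr$ be the set of nonnegative triples $(d_0,d_1,d_2)$ such that
\begin{align}\begin{split}\label{region}
d_0+d_1&\le1-p\cdot v,\\
d_0+d_2&\le1-q\cdot u,\\
d_0+d_1+d_2&\le2-p\cdot v-q\cdot u-\max\{p\cdot z,\,q\cdot z\}
\end{split}\end{align}
for some $u,v\in\Vc$, where $z=(\one-u-v)^+$.

\begin{theorem}[DoF region]\label{thm:main}
Consider the channel~\eqref{model} with arbitrary pmfs $p$ and $q$.
\begin{enumerate}
\item[(i)] If every $m$ of the channel vectors are linearly independent, there is a constant $\gamma$, depending only on these vectors, such that $\Cr(P)\subseteq(\log P+2\gamma)\Dr$ for all $P\ge1$.
\item[(ii)] If the $km$ entries of the channel vectors are algebraically independent over $\mathbb{Q}$, then the DoF region is $\Dr$, and it is achieved by Marton coding.
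\end{enumerate}
\end{theorem}

The hypothesis of (ii) holds for Lebesgue-almost all channel vectors and implies that of (i). To interpret~\eqref{region}, note that a receiver resolves about $L$ bits in each state. In state $i$ the private signals for receivers 1 and 2 occupy fractions $u_i$ and $v_i$ of these bits, and a common signal fills the remaining fraction $z_i$. The constraints in $\Vc$ express that any $m$ components determine the others.

Replacing the definition of $z$ by $0\le z\le\one$ and $z\ge\one-u-v$ does not change $\Dr$. Hence $\Dr$ is a polytope, and its support function $\sigma(\lambda)=\max_{d\in\Dr}\lambda\cdot d$ is the value of a linear program. We will use the dual of this program. Call $v$ \emph{basic} if, for some $l<m$, exactly $l$ of its entries are zero and the rest lie in $\{1/(m-l),1\}$. For $s\ge0$, let $s_{[1]}\ge s_{[2]}\ge\cdots$ be its sorted entries, padded with zeros, and define
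\begin{align}\label{psi}
\theta(s)=\min_{0\le l<m}\frac{\|s\|-s_{[1]}-\dots-s_{[l]}}{m-l},\qquad
\psi(c)=\big(\|c^+\|-\theta(c^-)\big)^+.
\end{align}

\begin{lemma}\label{lem:dual}
(a) $\Vc$ is the convex hull of $0$ and the basic vectors, and $\max_{v\in\Vc}c\cdot v=\psi(c)$ for all $c\in\mathbb{R}^k$.

(b) Let $\lambda=(\lambda_0,\lambda_1,\lambda_2)\ge0$, $\Lambda=\max\{\lambda_0,\lambda_1,\lambda_2\}$ and $\kappa=\lambda_1+\lambda_2-\Lambda$. Then $\sigma(\lambda)\ge\Lambda$. If $\kappa\ge0$, then
\begin{align}\label{dual}
\sigma(\lambda)=\min\big(\lambda_1+\lambda_2-\|g\|+\psi(g-\lambda_1p)+\psi(g-\lambda_2q)\big),
\end{align}
where the minimum is over $\kappa_1,\kappa_2\ge0$ with $\kappa_1+\kappa_2=\kappa$ and over $0\le g\le\kappa_1p+\kappa_2q$.
\end{lemma}
Appendix~\ref{app:dual} contains the proof.

\subsection{Proof of achievability}
We use Marton's inner bound with a common message~\cite[Ch.~8]{EGK}, which extends to Gaussian channels by the usual discretization. For any $(U_0,U_1,U_2,\Xv)$ independent of the states and the noise, with $\E[\Xv^\dagger\Xv]\le P$, a triple is achievable if
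\begin{align}\begin{split}\label{marton}
R_0+R_1&\le I(U_0,U_1;Y_1|S_1),\\
R_0+R_2&\le I(U_0,U_2;Y_2|S_2),\\
R_0+R_1+R_2&\le I(U_0,U_1;Y_1|S_1)+I(U_2;Y_2|U_0,S_2)-J,\\
R_0+R_1+R_2&\le I(U_1;Y_1|U_0,S_1)+I(U_0,U_2;Y_2|S_2)-J,\\
2R_0+R_1+R_2&\le I(U_0,U_1;Y_1|S_1)+I(U_0,U_2;Y_2|S_2)-J,
\end{split}\end{align}
where $J=I(U_1;U_2|U_0)$. Our schemes have $J=0$, so they amount to superposition coding with rate splitting.

Two lemmas, proved in Appendix~\ref{app:ach}, supply the input distribution. The first converts entropies of discrete random variables into rates at high power. Its proof adapts the averaging argument for projections in~\cite{Kaufman}.

\begin{lemma}\label{lem:hash}
Let $A_1,\dots,A_N$ be independent complex random variables, each having one of finitely many fixed, finitely supported distributions. Suppose $N=O(L)$ and $H(A^N)=aL+o(L)$. Let $\beta_1,\dots,\beta_N$ be uniform on the unit disc and $Z\sim\CN(0,1)$, all independent, and let $\rho^2=P/L^3$. Then
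\[
I\Big(A^N;\ \rho\sum_l\beta_lA_l+Z\ \Big|\ \beta^N\Big)=\min\{a,1\}L+o(L).
\]
\end{lemma}

The second is the monomial construction of real interference alignment~\cite{MOMK,GJW,MA}, stated in terms of entropies as in~\cite{WSV,SB}.

\begin{lemma}\label{lem:align}
Under the hypothesis of Theorem~\ref{thm:main}(ii), for every basic $v$ and $\epsilon>0$ there are a finitely supported random vector $\Av\in\mathbb{C}^m$ and $H_0>0$ such that $|H(\hv_i^T\Av)/H_0-v_i|\le\epsilon$ for all $i$.
\end{lemma}

Fix $u,v\in\Vc$ and $\epsilon>0$. Write $u$ as a convex combination of $0$ and basic vectors. For each basic vector, with weight $\omega$, take $\lfloor\omega L/H_0\rfloor$ independent copies of the random vector in Lemma~\ref{lem:align}. This gives a list $(\Av_l)$ of $O(L)$ independent vectors for which $\sum_lH(\hv_i^T\Av_l)/L$ converges to within $\epsilon$ of $u_i$, for every $i$. Construct an independent list $(\Bv_l)$ from $v$ in the same way. Set
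\begin{align}\label{input}
\Xv=\Wv+\rho\sum_l\beta_l\Av_l+\rho\sum_l\beta'_l\Bv_l,
\end{align}
where $\Wv\sim\CN(0,\frac{P}{2m}I)$ and the coefficients $\beta_l,\beta'_l$ are independent and uniform on the unit disc. The two sums have power $O(P/L)$, so the power constraint holds for large $P$.

Let $U_0=(\Wv,\beta,\beta')$, $U_1=(\Av_l)$ and $U_2=(\Bv_l)$. Because of $\Wv$, we have $I(\Xv;\Yt_i)=L+O(1)$. By Lemma~\ref{lem:hash}, up to errors of at most $2\epsilon L+o(L)$,
\[
I(\Xv;\Yt_i|U_0,U_1)=v_iL,\qquad I(\Xv;\Yt_i|U_0,U_2)=u_iL,\qquad I(\Xv;\Yt_i|U_0)=(1-z_i)L.
\]
After division by $L$, the four mutual informations in~\eqref{marton} are therefore
\begin{align*}
I(U_0,U_1;Y_1|S_1)&\colon\ 1-p\cdot v, & I(U_1;Y_1|U_0,S_1)&\colon\ 1-p\cdot v-p\cdot z,\\
I(U_0,U_2;Y_2|S_2)&\colon\ 1-q\cdot u, & I(U_2;Y_2|U_0,S_2)&\colon\ 1-q\cdot u-q\cdot z,
\end{align*}
up to $O(\epsilon)+o(1)$. The first four inequalities in~\eqref{marton} become~\eqref{region}, and the fifth is the sum of the first two. Letting $P\to\infty$ and then $\epsilon\to0$ achieves every point of $\Dr$. Since $\Dr$ has finitely many vertices and $\Cr(P)$ is convex, part (ii) of the theorem now follows from part (i).

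\subsection{Proof of the converse}
Let $\gamma$ be the largest of the numbers $\log(1+\hv_i^\dagger\hv_i)$ and $\log(1+\sum_j|\alpha_j|^2)$, where $\alpha$ ranges over the coefficient vectors of all expansions $\hv_i=\sum_{j\in T}\alpha_j\hv_j$ with $|T|=m$. Fix a code of length $n$ with uniform independent messages, and let $U=(M_0,M_1)$ and $V=(M_0,M_2)$.

For $g\ge0$ with $\|g\|\le1$, consider an auxiliary receiver that at each time, independently, observes $(i,\Yt_i)$ with probability $g_i$ and nothing with probability $1-\|g\|$. If $O^n$ is its observation, define
\[
F_A(g)=\frac1nI(\Xv^n;O^n|A),\qquad A\in\{\emptyset,U,V\}.
\]
The actual receivers correspond to $g=p$ and $g=q$. By Fano's inequality, for a reliable sequence of codes,
\begin{align}\begin{split}\label{fano}
R_0+R_1&\le F_\emptyset(p)-F_U(p)+\epsilon_n,\\
R_0+R_2&\le F_\emptyset(q)-F_V(q)+\epsilon_n,
\end{split}\end{align}
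where $\epsilon_n\to0$. Moreover,
\[
nR_0=I(U;V)\ge I(U;V)-I(U;V|O^n)=I(U;O^n)+I(V;O^n)-I(U,V;O^n).
\]
Since $(U,V)\to\Xv^n\to O^n$ is a Markov chain, it follows that for every $g$,
\begin{align}\label{aux}
R_0\ge F_\emptyset(g)-F_U(g)-F_V(g).
\end{align}

We apply~\eqref{aux} to two auxiliary receivers, one with $g\le p$ and one with $g\le q$. The resulting bound compares three receivers at once, so the Csisz\'ar sum identity alone does not single-letterize it. The following lemma does, and it is the core of the converse.

\begin{lemma}\label{lem:key}
Assume the hypothesis of Theorem~\ref{thm:main}(i) and $P\ge1$. Let $p$ be any pmf and $0\le g\le p$. Then
\begin{align}\label{key1}
0\le F_A(p)-F_A(g)\le(1-\|g\|)(L+\gamma).
\end{align}
Suppose also that $g'\ge0$, $\|g'\|\le1$, and $g'_i\le p_i$ whenever $g_i<p_i$. Then for $\kappa_1,\kappa_2\ge0$ and $\lambda\ge\kappa_1+\kappa_2$,
\begin{align}\label{key2}
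\kappa_1F_A(g)+\kappa_2F_A(g')-\lambda F_A(p)\le(L+\gamma)\,\psi(\kappa_1g+\kappa_2g'-\lambda p)+\kappa_2\gamma.
\end{align}
\end{lemma}
We prove it in Appendix~\ref{app:key}.

The set $\Dr$ is compact and convex, and it is closed under decreasing coordinates within the nonnegative orthant. It therefore suffices to show that every achievable $R=(R_0,R_1,R_2)$ satisfies
\begin{align}\label{goal}
\lambda\cdot R\le(L+2\gamma)\,\sigma(\lambda)\quad\text{for all }\lambda\ge0.
\end{align}
Let $\Lambda$ and $\kappa$ be as in Lemma~\ref{lem:dual}. There are two cases.
\begin{itemize}
\item If $\kappa<0$, then $\Lambda=\lambda_0>\lambda_1+\lambda_2$. Hence $\lambda\cdot R\le\Lambda(R_0+\max\{R_1,R_2\})\le\Lambda(L+\gamma)$, and~\eqref{goal} holds.

\item If $\kappa\ge0$, let $(\kappa_1,\kappa_2,g)$ attain the minimum in~\eqref{dual}. By continuity there is $\tau\in[0,1]^k$ such that
\[
g=\kappa_1g^{(1)}+\kappa_2g^{(2)},\qquad g^{(1)}=\min\{p,\tau\},\qquad g^{(2)}=\min\{q,\tau\}.
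\]
If $g^{(1)}_i<p_i$, then $g^{(2)}_i\le\tau_i<p_i$. Likewise, if $g_i^{(2)}<q_i$, then $g^{(1)}_i<q_i$. Since $\kappa\le\min\{\lambda_1,\lambda_2\}$, Lemma~\ref{lem:key} applies to both $(p,g^{(1)},g^{(2)})$ and $(q,g^{(2)},g^{(1)})$.

From $\lambda_0\le\Lambda$ we have $\lambda\cdot R\le\lambda_1(R_0+R_1)+\lambda_2(R_0+R_2)-\kappa_1R_0-\kappa_2R_0$. Substituting~\eqref{fano} and~\eqref{aux} gives
\begin{align*}
\lambda\cdot R\le{}&\big[\lambda_1F_\emptyset(p)-\kappa_1F_\emptyset(g^{(1)})\big]+\big[\lambda_2F_\emptyset(q)-\kappa_2F_\emptyset(g^{(2)})\big]\\
&+\big[\kappa_1F_U(g^{(1)})+\kappa_2F_U(g^{(2)})-\lambda_1F_U(p)\big]\\
&+\big[\kappa_1F_V(g^{(1)})+\kappa_2F_V(g^{(2)})-\lambda_2F_V(q)\big]+(\lambda_1+\lambda_2)\epsilon_n.
\end{align*}
The first bracket equals $(\lambda_1-\kappa_1)F_\emptyset(p)+\kappa_1(F_\emptyset(p)-F_\emptyset(g^{(1)}))$. By~\eqref{key1} it is at most $(\lambda_1-\kappa_1\|g^{(1)}\|)(L+\gamma)$, and the second bracket is bounded in the same way. Apply~\eqref{key2} to the last two brackets and let $n\to\infty$. We obtain
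\begin{align*}
\lambda\cdot R&\le(L+\gamma)\big(\lambda_1+\lambda_2-\|g\|+\psi(g-\lambda_1p)+\psi(g-\lambda_2q)\big)+\kappa\gamma\\
&=(L+\gamma)\,\sigma(\lambda)+\kappa\gamma.
\end{align*}
Since $\kappa\le\Lambda\le\sigma(\lambda)$, this proves~\eqref{goal}.
\end{itemize}
The proof of Theorem~\ref{thm:main} is complete.\hfill$\square$

\subsection{Sum degrees of freedom}
Let $d_\Sigma=\sigma(1,1,1)$ be the sum DoF, and let $\delta=\|p-q\|/2$ be the total variation distance between the state distributions.

\begin{corollary}\label{cor:sum}
Under the hypothesis of Theorem~\ref{thm:main}(ii),
\[
1+\frac{m-1}{m+1}\,\delta\le d_\Sigma\le1+\delta.
\]
The lower bound is attained if $|p_i-q_i|\le\delta/m$ for all $i$. The upper bound is attained if $k\le m$.
\end{corollary}
\begin{proof}
If $u$ and $v=\one-u$ both lie in $\Vc$, then $z=0$ and $d_\Sigma\ge1+(p-q)\cdot u$. Take $u_i=m/(m+1)$ where $p_i>q_i$ and $u_i=1/(m+1)$ elsewhere. Then $u$ and $v$ are basic vectors scaled by $m/(m+1)$, which gives the lower bound. If $k\le m$, then $\Vc=[0,1]^k$, and the indicator of $\{i\colon p_i>q_i\}$ gives $1+\delta$.

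For upper bounds, use~\eqref{dual} with $\kappa_1=\kappa_2=1/2$. The choice $g=\min\{p,q\}$ gives $1+\delta$. If $|p_i-q_i|\le\delta/m$ for all $i$, take $g_i=\min\{p_i,q_i\}+|p_i-q_i|/(m+1)$. Then
\[
g-p=\frac{1}{m+1}(q-p)^+-\frac{m}{m+1}(p-q)^+.
\]
Since $\theta(s)=\|s\|/m$ whenever $s_{[1]}\le\|s\|/m$, we have $\psi(g-p)=0$. By symmetry $\psi(g-q)=0$. Thus $d_\Sigma\le2-\|g\|=1+\delta(m-1)/(m+1)$.
\end{proof}

So time division achieves the sum DoF only if $p=q$. The case $m=k=2$ is the result in~\cite{KEG}. If $p$ and $q$ are uniform on disjoint sets of at least $m$ states each, we recover the value $2m/(m+1)$ of the compound channel.

\begin{example}[Two antennas and three components]
Let $m=2$ and $k=3$. After relabeling the states and the receivers, we may assume that $p_1-q_1\ge p_2-q_2\ge0$, so that $\delta=q_3-p_3$. Then
\[
d_\Sigma=1+\delta-\mu,\qquad\text{where }\mu=\min\{\delta/2,\,p_2\}.
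\]
Indeed, $u=(\frac12,\frac12,0)$ and $v=(\frac12,\frac12,1)$ achieve $1+\delta/2$. The choice $u=(1,1,0)$ and $v=(0,1,1)$, which lets the private signals collide in state 2, achieves $p_1+q_3=1+\delta-p_2$. For the converse, take $g=(p_1-\delta+\mu,\ p_2-\mu,\ p_3+\delta/2)$ in~\eqref{dual}. Using $p_2-q_2\le\mu\le\delta/2$, one checks that $0\le g\le(p+q)/2$, $\|g\|=1-\delta/2$, $\psi(g-p)=\delta/2-\mu$ and $\psi(g-q)=0$.
\end{example}

\begin{example}[The \emph{UV} bound overestimates the DoF]
Let $m=2$, $p=(\frac14,\frac14,\frac12,0,0)$ and $q=(0,0,\frac12,\frac14,\frac14)$. By Corollary~\ref{cor:sum}, $d_\Sigma=7/6$. The \emph{UV} bound~\cite{NEG} consists of
\[
R_1\le I(U;Y_1|S_1),\qquad R_1+R_2\le I(U;Y_1|S_1)+I(\Xv;Y_2|U,S_2),
\]
and the two symmetric inequalities in $V$. Evaluate it on the input~\eqref{input} with $u=\frac15(4,4,2,2,2)$, $v=\frac15(2,2,2,4,4)$, $U=(U_0,U_1)$ and $V=(U_0,U_2)$. The four mutual informations, divided by $L$, approach $1-p\cdot v$, $q\cdot v$, $1-q\cdot u$ and $p\cdot u$, all of which equal $3/5$. Hence the \emph{UV} bound allows $6/5$ sum DoF.
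\end{example}

\section{Linearly dependent channel state components}\label{sec:dependent}
Theorem~\ref{thm:main} raises the question of whether Marton coding achieves the DoF region for all channel vectors. We show that it does not. Let $m=4$ and $k=7$, with noiseless components and state pmfs
\begin{align}\label{counter}
\begin{array}{c|ccccccc}
\hv_i^T\Xv&X_1&X_2&X_3&X_4&X_1+X_2&X_1-X_2&X_3+X_4\\\hline
p_i&1/4&1/4&1/4&1/4&0&0&0\\
q_i&0&0&0&0&1/8&1/8&3/4
\end{array}
\end{align}
to which unit Gaussian noise is added as in~\eqref{model}.

\begin{theorem}[Marton coding loses DoF]\label{thm:counter}
For the channel~\eqref{counter}, every point of Marton's inner bound~\eqref{marton} satisfies
\[
R_1+3R_2\le\tfrac{10}{3}\log P+O(1).
\]
However, there is $\eta>10^{-7}$ such that $R_1=(\frac13+\eta)\log P-o(\log P)$ and $R_2=\log P-o(\log P)$ are achievable together.
\end{theorem}

The code correlates two consecutive inputs. Let $\bar g=(\frac14,\frac14,0,0,0,0,0)$. For a pair $(\Bv_1,\Bv_2)$ of finitely supported random vectors and $g\in\{p,q,\bar g\}$, define
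\[
H_{\Bv}(g)=H\big(\hv_{I_1}^T\Bv_1,\ \hv_{I_2}^T\Bv_2\,\big|\,I_1,I_2\big).
\]
Here $I_1,I_2$ are independent of each other and of the pair. Each equals $i$ with probability $g_i$ and equals $0$ otherwise, where $\hv_0=0$. The quantity
\[
\Gamma=H_{\Bv}(q)-3H_{\Bv}(p)+2H_{\Bv}(\bar g)
\]
has the form of the left side of~\eqref{key2}. It is nonpositive when $\Bv_1$ and $\Bv_2$ are independent, but not in general.

\begin{lemma}\label{lem:cycle}
There are $\{-1,1\}$-valued random variables $a_t,b_t,c_t$, $t=1,2$, such that the pair $\Bv_t=(a_t,2b_t,c_t,0)^T$ has $\Gamma\ge\frac1{16}\log(1+10^{-4})$.
\end{lemma}
The construction is given in Appendix~\ref{app:cycle}.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We first bound Marton's region. Given $(U_0,U_1,U_2,\Xv)$, let
\[
e_i=I(\Xv;\Yt_i|U_0),\qquad v_i=I(\Xv;\Yt_i|U_0,U_1),\qquad u_i=I(\Xv;\Yt_i|U_0,U_2).
\]
Adding the second, third and fourth inequalities in~\eqref{marton} with weights $2$, $\frac13$ and $\frac23$ gives
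\[
R_1+3R_2\le3L-p\cdot v-3q\cdot u+\tfrac13(2p+q)\cdot e-J+O(1).
\]
As in~\eqref{aux}, $J\ge e_i-u_i-v_i$ for every $i$, and also $J\ge0$. Hence $J\ge g\cdot(e-u-v)$ for $g=\frac13(2\bar g+q)$. Thus
\begin{align*}
R_1+3R_2\le3L+\frac{e_3+e_4}{6}&+\Big(\frac{v_5+v_6}{24}-\frac{v_1+v_2}{12}\Big)+\frac{v_7-v_3-v_4}{4}\\
&+\Big(\frac{u_1+u_2}{6}-\frac{u_5+u_6}{3}\Big)-2u_7+O(1).
\end{align*}
If $\hv_i$ is a linear combination of $\hv_j$ and $\hv_l$, then $I(\Xv;\Yt_i|\Yt_j,\Yt_l)=O(1)$, also under further conditioning on the auxiliaries. So, up to $O(1)$, we have $v_5,v_6\le v_1+v_2$, $v_7\le v_3+v_4$ and $u_1,u_2\le u_5+u_6$. Since $e_3,e_4\le L+O(1)$, the first claim follows.

For the second claim we apply~\eqref{marton} to two channel uses. Take $\lfloor yL\rfloor$ copies of the pair in Lemma~\ref{lem:cycle}, and $\lfloor xL\rfloor$ copies of the pair $(0,0,c'_t,0)^T$, $t=1,2$, where $c'_1,c'_2$ are independent uniform signs. All copies are independent. Denote the resulting list by $(\Bv_1^{(l)},\Bv_2^{(l)})$. Its total entropies, divided by $L$, converge to
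\[
\Phi(q)=\tfrac32x+yH_{\Bv}(q),\qquad\Phi(p)=\tfrac12x+yH_{\Bv}(p),\qquad\Phi(\bar g)=yH_{\Bv}(\bar g).
\]
Set $y=1/10$ and choose $x$ so that $\Phi(q)=1+\Phi(\bar g)$. Since $H_{\Bv}(\bar g)\le1$ and $H_{\Bv}(q)\le4$, we have $0<x<0.74$, so $x+2y<1$. For $t=1,2$, send
\[
\Xv_t=\Wv_t+\xi_t\,(0,0,1,-1)^T+\rho\sum_l\beta_{tl}\Bv_t^{(l)},
\]
where $\Wv_t\sim\CN(0,\frac P{16}I)$, $\xi_t\sim\CN(0,\frac P4)$ and the $\beta_{tl}$ are uniform on the unit disc, all independent. Let $U_0=(\Wv_1,\Wv_2,\beta)$ and $U_1=(\xi_1,\xi_2)$, and let $U_2$ be the list. Write $\Xv$ for both inputs, and $\Yv_j$ for both outputs of receiver $j$ together with its states.

For every $t$ and $i$, the sequence $(\hv_i^T\Bv_t^{(l)})_l$ has entropy at most $(x+2y)L$. By Lemma~\ref{lem:hash}, its conditional entropy given $(U_0,U_1)$ and the output of component $i$ at time $t$ is $o(L)$. Consequently, given $(U_0,U_1)$, the information in two outputs equals the joint entropy of the two corresponding sequences up to $o(L)$. The signal $\xi_t$ is absent from states $1,2,5,6,7$. Hence, up to $o(L)$,
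\begin{align*}
I(\Xv;\Yv_j)&=2L,& I(\Xv;\Yv_1|U_0,U_1)&=\Phi(p)L,\\
I(\Xv;\Yv_2|U_0,U_2)&=0,& I(\Xv;\Yv_2|U_0)&=\Phi(q)L,\\
I(\Xv;\Yv_1|U_0)&\ge(\Phi(\bar g)+1)L.
\end{align*}
For the last inequality, apply the chain rule with the outputs in states 1 and 2 first. These contribute $\Phi(\bar g)L$. Each output in state 3 or 4 then contributes $L-O(1)$ through $\xi_t$, even after conditioning on $U_2$, and the expected number of such outputs is one.

Substituting into~\eqref{marton} and using $\Phi(q)=1+\Phi(\bar g)\le2$, we can achieve
\[
2R_2=2L-o(L),\qquad 2R_1=(\Phi(q)-\Phi(p))L-o(L).
\]
Finally,
\[
\Phi(q)-\Phi(p)=\tfrac13\big(\Phi(q)-\Phi(p)\big)+\tfrac23\big(1+\Phi(\bar g)-\Phi(p)\big)=\tfrac23+\tfrac13y\Gamma.
\]
The theorem follows with $\eta=\Gamma/60>10^{-7}$.
\end{proof}

\begin{remark}
We have not optimized $\eta$, and we do not know the DoF region of~\eqref{counter}. Any positive $\eta$ makes the gap between Marton's bound and the capacity region grow linearly in $\log P$.
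\end{remark}

\section{Conclusion}
We determined the DoF region of the two-receiver multiple-antenna broadcast channel with finite-state fading known only at the receivers, for all state distributions and almost all channel vectors. Marton coding achieves this region, but the \emph{UV} bound does not always suffice for the converse. We also gave linearly dependent channel vectors for which Marton coding loses degrees of freedom. Our results concern the high-power limit. They leave open the exact capacity region, the DoF region for non-generic channel vectors, and fading distributions with both a discrete and a continuous part.

\appendices
\section{Proof of Lemma~\ref{lem:dual}}\label{app:dual}
\emph{Part (a).} A basic vector with $l$ zeros has at least $m-l$ nonzero entries in any $m$ positions. These sum to at least 1, so the vector lies in $\Vc$.

Fix $c$ and let $s=c^-$. Suppose first that $s$ has fewer than $m$ positive entries. Then $\theta(s)=0$, and the basic vector that is $0$ on the support of $s$ and $1$ elsewhere gives $c\cdot v=\|c^+\|$. Otherwise, let $l$ attain the minimum in~\eqref{psi}. Set $v$ to $0$ on the $l$ largest entries of $s$, to $1/(m-l)$ on its other positive entries, and to $1$ elsewhere. Then $c\cdot v=\|c^+\|-\theta(s)$. So $\psi(c)$ is attained by a basic vector or by $0$.

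For the reverse inequality, we first note that
\begin{align}\label{fill}
\sum_i\min\{s_i,\vartheta\}\ge m\vartheta\quad\text{for }0\le\vartheta\le\theta(s).
\end{align}
To see this, let $l$ be the number of entries of $s$ that exceed $\vartheta$. If $l\ge m$, the claim is clear. If $l<m$, the sum equals $l\vartheta+\|s\|-s_{[1]}-\dots-s_{[l]}\ge l\vartheta+(m-l)\theta(s)$.

If $\theta(s)>0$, then~\eqref{fill} gives $0\le e\le\min\{s,\theta(s)\one\}$ with $\|e\|=m\theta(s)$. The vector $e/\theta(s)$ lies in $[0,1]^k$ and sums to $m$, so it is a convex combination of indicators of $m$-sets. Thus $s\cdot v\ge\theta(s)\max_iv_i$ for $v\in\Vc$, which is also true when $\theta(s)=0$. Therefore
\[
c\cdot v\le\big(\|c^+\|-\theta(s)\big)\max_iv_i\le\psi(c).
\]
The two compact convex sets in (a) have the same support function, so they coincide.

\emph{Part (b).} Taking $u=v=0$ shows that $\Dr$ contains the three unit vectors, so $\sigma(\lambda)\ge\Lambda$. Now let $\kappa\ge0$. For $u,v\in\Vc$, put $D_1=1-p\cdot v$, $D_2=1-q\cdot u$, $\zeta=\max\{p\cdot z,q\cdot z\}$ and
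\[
\Omega(u,v)=\lambda_1D_1+\lambda_2D_2-\kappa\zeta=\lambda_1(D_1-\zeta)+\lambda_2(D_2-\zeta)+\Lambda\zeta.
\]
Adding the inequalities in~\eqref{region} with weights $\lambda_1-\kappa$, $\lambda_2-\kappa$ and $\kappa$ shows that $\sigma(\lambda)\le\max\Omega$.

Conversely, if $\zeta\le\min\{D_1,D_2\}$, then $\Dr$ contains $(\zeta,D_1-\zeta,D_2-\zeta)$, $(0,D_1,D_2-\zeta)$ and $(0,D_1-\zeta,D_2)$, and one of these has value $\Omega$. In the other case, note that $p\cdot z\le D_1$ and $q\cdot z\le D_2$, so $\zeta\le\max\{D_1,D_2\}$. Then
\[
\Omega\le\Lambda(\max\{D_1,D_2\}-\zeta)+\Lambda\zeta\le\Lambda\le\sigma(\lambda).
\]
Hence $\sigma(\lambda)=\max\Omega$.

The vectors $g$ allowed in~\eqref{dual} form a compact convex set, and $\kappa\zeta=\max_gg\cdot(\one-u-v)$. So
\[
\sigma(\lambda)=\max_{u,v\in\Vc}\min_g\big(\lambda_1+\lambda_2-\|g\|+(g-\lambda_1p)\cdot v+(g-\lambda_2q)\cdot u\big).
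\]
The objective is affine in $(u,v)$ and in $g$. The minimax theorem and part (a) give~\eqref{dual}.

\section{Proofs of Lemmas~\ref{lem:hash} and~\ref{lem:align}}\label{app:ach}
\emph{Lemma~\ref{lem:hash}.} Write $A=A^N$ and $Y=\rho\beta\cdot A+Z$, and let $P_A$ be the pmf of $A$. The mutual information is at most $H(A)$ and at most $\log(1+O(P))$, which gives the upper bound.

For the lower bound, let $A'$ be an independent copy of $A$, and let $\phi\le1/\pi$ be the density of $Z$. Jensen's inequality over $\beta$ gives
\begin{align*}
h(Y|\beta)&=-\E\log\E\big[\phi(Z+\rho\beta\cdot(A-A'))\,\big|\,A,Z,\beta\big]\\
&\ge-\E\log\E\big[\phi(Z+\rho\beta\cdot(A-A'))\,\big|\,A,Z\big].
\end{align*}
Let $\Delta>0$ be a constant no larger than the distance between any two distinct points in the support of any $A_l$. If $A'\ne A$, then $|A_l-A'_l|\ge\Delta$ for some $l$, so $\rho\beta\cdot(A-A')$ has a density bounded by $1/(\pi\rho^2\Delta^2)$. The last inner expectation is therefore at most $(P_A(A)+(\rho\Delta)^{-2})/\pi$. Subtracting $h(Z)=\log(\pi e)$ yields
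\[
I(A;Y|\beta)\ge\E\min\big\{-\log P_A(A),\ \log(\rho^2\Delta^2)\big\}-\log(2e).
\]
Here $\log(\rho^2\Delta^2)=L-o(L)$, and $-\log P_A(A)$ has mean $aL+o(L)$ and variance $O(L)$. The lemma follows.

\emph{Lemma~\ref{lem:align}.} Let $T$ be the zero set of $v$, let $r=m-|T|$, and let $G=\{i\colon0<v_i<1\}$, so that $v_i=1/r$ on $G$. Let $K$ be the field generated by the entries of the $\hv_i$ with $i\in T$. Choose a basis $\mathbf{e}_1,\dots,\mathbf{e}_m$ of $K^m$ whose first $r$ vectors satisfy $\hv_i^T\mathbf{e}_j=0$ for all $i\in T$. The numbers $\alpha_{ij}=\hv_i^T\mathbf{e}_j$ with $i\notin T$ arise from the entries of these $\hv_i$ by an invertible linear map over $K$. They are therefore algebraically independent.

Let $n_0=r|G|$. Let $\mathcal{M}$ be the set of the $D^{n_0}$ monomials in $(\alpha_{ij}\colon i\in G,\ j\le r)$ with every exponent less than $D$. Define
\[
\Av=\sum_{j=1}^r\sum_{\mu\in\mathcal{M}}N_{j\mu}\,\mu\,\mathbf{e}_j,\qquad H_0=rD^{n_0}\log Q,
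\]
where the $N_{j\mu}$ are independent and uniform on $[0:Q-1]$.
\begin{itemize}
\item If $i\in T$, then $\hv_i^T\Av=0$.
\item If $i\notin T\cup G$, the monomials $\alpha_{ij}\mu$ are distinct. So $\hv_i^T\Av$ determines all the $N_{j\mu}$ and has entropy $H_0$.
\item If $i\in G$, then $\hv_i^T\Av$ is a combination of at most $(D+1)^{n_0}$ monomials with coefficients in $[0:rQ-1]$. Given the $N_{j\mu}$ with $j\ge2$, it determines all the $N_{1\mu}$. Hence
\[
H_0/r\le H(\hv_i^T\Av)\le(D+1)^{n_0}\log(rQ).
\]
\end{itemize}
Taking $D$ and $Q$ large completes the proof.

\section{Proof of Lemma~\ref{lem:key}}\label{app:key}
We first extend $F_A$ to receivers that observe several components at once. Let $\Yt_{ti}$ be the output of component $i$ at time $t$. For $\Sc\subseteq[1:n]\times[1:k]$, put
\[
\varphi(\Sc)=\frac1nI\big(\Xv^n;(\Yt_{ti})_{(t,i)\in\Sc}\,\big|\,A\big).
\]
Adding $(t,i)\notin\Sc$ increases $\varphi$ by $\frac1n\big(h(\Yt_{ti}|\Yt_\Sc,A)-\log(\pi e)\big)$. This increment is nonnegative and nonincreasing in $\Sc$, so $\varphi$ is monotone and submodular.

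A \emph{pattern} is a pmf $\nu$ on the subsets of $[1:k]$. To draw $\Sc$ from $\nu$, take $T_1,\dots,T_n$ IID according to $\nu$ and let $\Sc=\bigcup_t\{t\}\times T_t$. Define $F_A(\nu)=\E\varphi(\Sc)$. A vector $g$ is identified with the pattern that gives mass $g_i$ to $\{i\}$ and the remaining mass to $\emptyset$, which agrees with the earlier definition of $F_A(g)$. Write $\nu\preceq\nu'$ if $T\sim\nu$ and $T'\sim\nu'$ can be coupled so that $T\subseteq T'$. Subscripts such as $\Sc_{<t}$ restrict $\Sc$ to the indicated times.

\subsection{Two properties of patterns}
The first property is a form of the concavity of the multilinear extension of a submodular function in positive directions~\cite{CCPV}:
\begin{align}\label{concave}
F_A\big((1-\alpha)\nu+\alpha\nu'\big)\ge(1-\alpha)F_A(\nu)+\alpha F_A(\nu')\quad\text{if }\nu\preceq\nu'\text{ and }0\le\alpha\le1.
\end{align}
To prove it, draw $\Sc\subseteq\Sc'$ from the coupled patterns, and let $C_1,\dots,C_n$ be independent $\mathrm{Bern}(\alpha)$ variables. Let $\Sc''$ agree with $\Sc'$ at the times when $C_t=1$ and with $\Sc$ at the other times. By submodularity,
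\begin{align*}
\varphi(\Sc'')-\varphi(\Sc)&=\sum_t\big[\varphi(\Sc\cup\Sc''_{\le t})-\varphi(\Sc\cup\Sc''_{<t})\big]\\
&\ge\sum_tC_t\big[\varphi(\Sc\cup\Sc'_{\le t})-\varphi(\Sc\cup\Sc'_{<t})\big].
\end{align*}
Taking expectations gives~\eqref{concave}.

The second property is a form of the Csisz\'ar sum identity. Given any two patterns $\nu$ and $\nu'$, draw $\Sc$ and $\Sc'$ from them independently, let $\Wc_t=\Sc_{<t}\cup\Sc'_{>t}$, and define
\[
f(T)=\sum_t\E\big[\varphi(\Wc_t\cup(\{t\}\times T))-\varphi(\Wc_t)\big].
\]
We call $f$ the \emph{profile} of $(\nu,\nu')$. Write $v_i=f(\{i\})$, and $f(\pi)=\sum_T\pi(T)f(T)$ for a pattern $\pi$, so that $f(g)=g\cdot v$. The profile is monotone and subadditive, and it satisfies
\begin{align}
&F_A(\nu)-F_A(\nu')=f(\nu)-f(\nu'),\label{f1}\\
&F_A(\pi)\ge f(\pi)\quad\text{for every }\pi\preceq\nu,\label{f2}\\
&v_i\le L+\gamma,\qquad v_i\le f(T)+\gamma\quad\text{if }|T|=m.\label{f3}
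\end{align}
We verify these in turn.
\begin{itemize}
\item The right side of~\eqref{f1} is the telescoping sum $\sum_t\E[\varphi(\Sc_{\le t}\cup\Sc'_{>t})-\varphi(\Sc_{<t}\cup\Sc'_{\ge t})]$.
\item For~\eqref{f2}, draw $\Sc''\subseteq\Sc$ from $\pi$ and write $F_A(\pi)=\sum_t\E[\varphi(\Sc''_{\le t})-\varphi(\Sc''_{<t})]$. Since $\Sc''_{<t}\subseteq\Wc_t$, submodularity gives the claim.
\item The first bound in~\eqref{f3} follows from the power constraint and Jensen's inequality. For the second we may assume $i\notin T$. Write $\hv_i=\sum_{j\in T}\alpha_j\hv_j$. Then $\Yt_{ti}-\sum_{j\in T}\alpha_j\Yt_{tj}$ is noise of variance $1+\sum_j|\alpha_j|^2$. So adding $(t,i)$ to a set containing $\{t\}\times T$ increases $\varphi$ by at most $\gamma/n$.
\end{itemize}

Applying~\eqref{f1} and~\eqref{f3} to $(p,g)$ proves~\eqref{key1}. It also proves~\eqref{key2} when $\kappa_2=0$, since the left side is then nonpositive. By homogeneity we assume from now on that $\kappa_2=1$, and we set $\kappa=\kappa_1+1$.

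\subsection{Construction of an enhanced receiver}
Define
\[
x=\kappa_1(p-g),\qquad y=(\lambda-\kappa)p,\qquad c=g'-(p+x+y)=\kappa_1g+g'-\lambda p,
\]
and let $\vartheta=\min\{\theta(c^-),\|c^+\|\}$. Then $\vartheta\le1$ and $\psi(c)=\|c^+\|-\vartheta$. We construct a pattern $\nu\succeq p$ such that every profile $f$ satisfies
\begin{align}
f(\nu)&\le(p+x)\cdot v,\label{cost}\\
g'\cdot v-f(\nu)-y\cdot v&\le(L+\gamma)\psi(c)+\gamma.\label{gain}
\end{align}
The idea is to spend the budget $x$ on extra observations, placed so that they help to complete sets of $m$ distinct components.

Let $b=(p-g')^+$. Then $b\le c^-$. Since $\|g'\|\le\|p\|$, we also have
\[
\|b\|\ge\|(g'-p)^+\|\ge\|c^+\|\ge\vartheta.
\]
If $\vartheta=0$, set $\nu=p$ and $a=e=\mu=0$. Otherwise let $a=\vartheta b/\|b\|$, so that $a\le b$ and $\|a\|=\vartheta$. By~\eqref{fill} there is a vector $e$ with
\[
a\le e\le\min\{c^-,\vartheta\one\},\qquad\|e\|=m\vartheta.
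\]
Consider the $k\times m$ matrix whose first column is $a/\vartheta$ and whose other columns all equal $(e-a)/((m-1)\vartheta)$. Its columns sum to 1 and its rows sum to at most 1. Complete it to a doubly stochastic matrix and apply the Birkhoff--von Neumann theorem. This gives a random tuple $(I_1,\dots,I_m)$ of \emph{distinct} states with
\[
\vartheta\Pr\{I_1=i\}=a_i,\qquad\vartheta\sum_{j\ge2}\Pr\{I_j=i\}=e_i-a_i.
\]
Let $\mu=\min\{x,e-a\}$. For each $j\ge2$, mark $I_j$ with conditional probability $\mu_i/(e_i-a_i)$ when $I_j=i$. Let $T$ consist of $I_1$ and the marked states.

The pattern $\nu$ gives mass $p_i-a_i$ to each $\{i\}$ and spreads the remaining mass $\vartheta$ according to the law of $T$. It is well defined because $a\le b\le p$, and $\nu\succeq p$ because $I_1\in T$. By subadditivity,
\[
f(\nu)=(p-a)\cdot v+\vartheta\E f(T)\le(p+\mu)\cdot v,
\]
which proves~\eqref{cost}.

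Next, \eqref{f3} and subadditivity give
\[
\max_iv_i-\gamma\le f(\{I_1,\dots,I_m\})\le f(T)+\sum_{j\ge2\text{ unmarked}}v_{I_j}.
\]
Multiplying by $\vartheta$ and taking expectations, we obtain
\begin{align}\label{lower}
f(\nu)\ge(p-e+\mu)\cdot v+\vartheta\big(\max_iv_i-\gamma\big).
\end{align}
Both~\eqref{cost} and~\eqref{lower} are immediate when $\vartheta=0$. We claim that
\begin{align}\label{cover}
p+y-e+\mu\ge g'-c^+.
\end{align}
There are two cases for each coordinate $i$.
\begin{itemize}
\item If $\mu_i=x_i$, the left side is $g'_i-c_i-e_i\ge g'_i-c_i-c_i^-=g'_i-c_i^+$.
\item If $\mu_i<x_i$, then $\mu_i=e_i-a_i$ and $g_i<p_i$. The hypothesis of the lemma gives $g'_i\le p_i$. So the left side is at least $p_i-a_i\ge p_i-b_i=g'_i$.
\end{itemize}
By~\eqref{lower} and~\eqref{cover}, the left side of~\eqref{gain} is at most $(\|c^+\|-\vartheta)\max_iv_i+\vartheta\gamma$. Together with~\eqref{f3}, this proves~\eqref{gain}.

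\subsection{Completion of the proof}
Let $\pi=(\kappa_1g+\nu)/\kappa$, a mixture of the patterns $g$ and $\nu$. For the profile of $(\pi,p)$, inequality~\eqref{cost} gives
\[
\kappa f(\pi)\le(\kappa_1g+p+x)\cdot v=\kappa f(p).
\]
So $F_A(\pi)\le F_A(p)$ by~\eqref{f1}. Since $g\preceq p\preceq\nu$, the concavity~\eqref{concave} yields
\begin{align}\label{half1}
\kappa_1F_A(g)+F_A(\nu)\le\kappa F_A(\pi)\le\kappa F_A(p).
\end{align}
Now take the profile of $(\nu,g')$. By~\eqref{f1}, by~\eqref{f2} with $p\preceq\nu$, and by~\eqref{gain},
\begin{align}\label{half2}
F_A(g')-F_A(\nu)-(\lambda-\kappa)F_A(p)\le g'\cdot v-f(\nu)-y\cdot v\le(L+\gamma)\psi(c)+\gamma.
\end{align}
Adding~\eqref{half1} and~\eqref{half2} gives~\eqref{key2}.

\section{Proof of Lemma~\ref{lem:cycle}}\label{app:cycle}
Each of $a_t+2b_t$ and $a_t-2b_t$ determines $(a_t,b_t)$. Thus the observation at time $t$ is equivalent to the following.
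\begin{itemize}
\item Under $q$, it is $(a_t,b_t)$ with probability $1/4$ and $c_t$ with probability $3/4$.
\item Under $p$, it is $a_t$, $b_t$, $c_t$ or a constant, with probability $1/4$ each.
\item Under $\bar g$, it is $a_t$ or $b_t$ with probability $1/4$ each, and a constant otherwise.
\end{itemize}
Write each joint entropy in $\Gamma$ as the sum of two entropies minus a mutual information. The entropies contribute $-\frac14I(a_1;b_1)-\frac14I(a_2;b_2)$. Let
\[
\Sigma=I(a_1;a_2)+I(a_1;b_2)+I(b_1;a_2)+I(b_1;b_2).
\]
The mutual informations contribute $1/16$ times
\begin{align*}
\Sigma-I(a_1,b_1;a_2,b_2)-6I(c_1;c_2)&+3\big[I(a_1;c_2)+I(b_1;c_2)-I(a_1,b_1;c_2)\big]\\
&+3\big[I(a_2;c_1)+I(b_2;c_1)-I(a_2,b_2;c_1)\big].
\end{align*}
The first bracket equals $I(a_1;b_1)-I(a_1;b_1|c_2)$, and the second is analogous. Therefore
\begin{align}\label{gamma}
16\Gamma=\Sigma-\Theta-3I(a_1;b_1|c_2)-3I(a_2;b_2|c_1)-6I(c_1;c_2),
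\end{align}
where
\begin{align*}
\Theta&=I(a_1;b_1)+I(a_2;b_2)+I(a_1,b_1;a_2,b_2)\\
&=H(a_1)+H(b_1)+H(a_2)+H(b_2)-H(a_1,b_1,a_2,b_2).
\end{align*}

We let $(a_1,b_1,a_2,b_2)$ follow the Ising model on a four-cycle, and choose $c_1,c_2$ to make the last three terms in~\eqref{gamma} vanish. Let $\epsilon=1/10$, $s^2=2\epsilon^2/(1+\epsilon^4)$ with $s>0$, and
\[
w=\frac{(1+\epsilon a_1a_2)(1+\epsilon a_1b_2)(1+\epsilon b_1a_2)(1+\epsilon b_1b_2)}{1+\epsilon^4}.
\]
Give the six signs the pmf
\[
\tfrac1{64}\big(w+s\,c_2(a_1+b_1)+s\,c_1(a_2+b_2)\big).
\]
This is positive because $w>0.65$ and $4s<0.57$. The uniform average of $w$ over $(a_2,b_2)$ is $1+s^2a_1b_1$. So the pmf sums to one, and $(a_1,b_1,c_2)$ has pmf
\[
\tfrac18(1+s\,c_2a_1)(1+s\,c_2b_1).
\]
Hence $I(a_1;b_1|c_2)=0$, and by symmetry $I(a_2;b_2|c_1)=0$. The pair $(c_1,c_2)$ is uniform, so $I(c_1;c_2)=0$.

Finally, $(a_1,b_1,a_2,b_2)$ has pmf $w/16$ and uniform marginals, so
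\[
\Theta=\E\log w=\sum_{(\xi,\xi')}\E\log(1+\epsilon\xi\xi')-\log(1+\epsilon^4),
\]
where the sum is over the four pairs in $\Sigma$. For each pair, $I(\xi;\xi')-\E\log(1+\epsilon\xi\xi')$ is the relative entropy between the law of $(\xi,\xi')$ and the pmf $(1+\epsilon\xi\xi')/4$, so it is nonnegative. Thus $16\Gamma=\Sigma-\Theta\ge\log(1+\epsilon^4)$.
\end{document}
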